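\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Osc}{\mathit{Osc}}

\title{On the mixing time of a partial diffusion\\ with arbitrary bounded transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian motion on a torus drives a second, non diffusing, coordinate through a bounded measurable velocity $V$. On $\T^2$ we prove that every non constant $V$ gives exponential relaxation in total variation, and we determine the mixing time, up to universal factors, from the $H^{-1}$ norm of $V$ alone. In all dimensions we find the exact time beyond which the transition probabilities are uniformly bounded below. This answers a question of Dou, Salort and Smets, and proves their minimal time conjecture for shear transport on tori.
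\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq:u}
\partial_t u - \Delta_x u + V(x)\cdot\nabla_y u = 0, \qquad (x,y)\in\T^d\times\T^m,
\end{equation}
where $\T=\R/\Z$ and $V:\T^d\to\R^m$ is bounded and Borel measurable. The main case is $d=m=1$. Since no diffusion acts on $y$, any relaxation in that variable has to come from the variations of $V$. We ask when it occurs, and how fast, for initial data that are only measures.

Let $d=m=1$ for the moment. If $V$ is smooth with finitely degenerate critical points, H\"ormander's theorem \cite{Hor} applies, and precise decay rates are known from the work of Bedrossian and Coti Zelati \cite{BCZ} and of Wei \cite{Wei}; see \cite{CZG} for higher dimensions. In $L^2$, exponential relaxation only requires $V$ to be non constant \cite{Wei,DSS}. This does not settle the case of measures, because the evolution need not send them into $L^2$. Gardner, Liss and Mattingly \cite{GLM} obtained total variation estimates by means of Girsanov's theorem, for continuous piecewise smooth $V$ with finitely many critical points.

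\medskip

Equation \eqref{eq:u} governs the law of the Markov process
$$
X_t := X_0+\sqrt2\,W_t \bmod \Z^d,\qquad Y_t := Y_0+Z_t \bmod \Z^m,\qquad Z_t:=\int_0^tV(X_s)\,ds,
$$
where $W$ is a standard Wiener process. We write $P_t(x,y,\cdot)$ for its transition probabilities and $S(t)$ for the semi-group they define on the space $\mathcal M$ of finite measures. The symbols $\PP_x$ and $\PP$ refer to $X_0=x$ and to a uniformly distributed $X_0$. Identifying a constant with that multiple of the Lebesgue measure, we set
$$
\alpha(t) := \max\big\{\alpha\ge0 \ :\ P_t(x,y,\cdot)\ge\alpha \ \text{ for all } (x,y)\big\}.
$$
The kernel $P_t-\alpha(t)$ is non negative with mass $1-\alpha(t)$, and the Lebesgue measure is invariant. These two facts give Doeblin's classical estimates \cite{Doe}.

\begin{lem}\label{lem:doeblin}
For $s,t\ge0$ we have $1-\alpha(t+s)\le(1-\alpha(t))(1-\alpha(s))$ and
$$
\Big\|S(t)\mu-\int d\mu\Big\|_{\mathcal M}\le(1-\alpha(t))\Big\|\mu-\int d\mu\Big\|_{\mathcal M}\qquad\forall\,\mu\in\mathcal M.
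$$
The same holds in $L^p$, $1\le p\le\infty$. Moreover $\sup|P_tg|\le(1-\alpha(t))\sup|g|$ for every bounded Borel function $g$ of zero mean.
\end{lem}

The closest earlier work is that of Dou, Salort and Smets \cite{DSS}. For $d=m=1$ they bound $\alpha(t)$ from below, at an explicit time, under either of two assumptions: $(P)$, that $V$ is constant on two intervals, with different values; or $(H)$, that on some interval $V$ is quantitatively far from constant at all small scales. They ask whether exponential relaxation of measures holds for every non constant $V\in L^\infty(\T)$. They also conjecture, for a general class of operators on manifolds, that $\alpha$ becomes positive at the minimal time of an associated control problem.

\medskip

Our first theorem answers their question. For $q\in L^\infty(\T)$, with mean $\bar q$ and Fourier coefficients $\hat q(n)$, let
$$
\sigma(q)^2 := \sum_{n\ne0}\frac{|\hat q(n)|^2}{4\pi^2n^2}.
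$$
Thus $\sigma(q)$ is the $L^2$ norm of the zero mean primitive of $q-\bar q$. It vanishes only when $q$ is a.e.\ constant.

\begin{thm}\label{thm:time}
Let $d=m=1$, let $V\in L^\infty(\T)$ be non constant, and set $\sigma:=\sigma(V)$. Then
\begin{equation}\label{eq:half}
P_t(x,y,\cdot)\ge\frac12\qquad\forall\,(x,y)\in\T^2,\quad\forall\, t\ge t_*:=4+\frac{2}{\sigma^2}.
\end{equation}
Conversely, $\alpha(t)\ge\frac12$ implies $t\ge\frac1{8\pi^2}\max(1,\sigma^{-2})$.
\end{thm}

By Lemma \ref{lem:doeblin} it follows that
$$
\Big\|S(t)\mu-\int d\mu\Big\|_{\mathcal M}\le 2^{1-t/t_*}\Big\|\mu-\int d\mu\Big\|_{\mathcal M}\qquad\forall\,t\ge0.
$$
The mixing time is therefore comparable to $1+\sigma^{-2}$, with constants that involve no other feature of $V$, not even its supremum. The exponential rate can be located more precisely.

\begin{thm}\label{thm:rate}
Under the assumptions of Theorem \ref{thm:time}, for all $t\ge0$,
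\begin{equation}\label{eq:rate}
\exp\Big(-4\pi^2\min\big(1,\sigma^2+C_0\sigma^3\big)\,t\Big)\ \le\ 1-\alpha(t)\ \le\ C\exp\Big(-\frac{4\pi^2\sigma^2}{1+16\sigma^2}\,t\Big),
\end{equation}
where $C_0$ is universal and $C$ depends only on $\sigma$.
\end{thm}

As $\sigma\to0$, both rates in \eqref{eq:rate} are equivalent to $4\pi^2\sigma^2$. This is the value predicted by Taylor dispersion \cite{Tay}, and it holds here uniformly over all profiles. The rate on the right also exceeds the $L^2$ rates stated in \cite{DSS}, see Subsection \ref{sect:compare}.

\medskip

Our last result concerns the onset of mixing, in any dimension. Let $\K\subset\R^m$ be the convex hull of the essential range of $V$, a compact set, and let
$$
t_c := \inf\big\{t>0\ :\ t\K+\Z^m=\R^m\big\}.
$$
This number is finite if and only if $\K$ has non empty interior, that is, if and only if $\xi\cdot V$ is non constant for every $\xi\in\R^m\setminus\{0\}$. For $m=1$ it equals $1/\Osc(V)$, where $\Osc(V):=\operatorname{ess\,sup}V-\operatorname{ess\,inf}V$.

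\begin{thm}\label{thm:min}
Let $d,m\ge1$ and $V\in L^\infty(\T^d,\R^m)$. Then $\alpha(t)=0$ for $t<t_c$, and $\alpha(t)>0$ for $t>t_c$. When $m=1$,
$$
\alpha(t)>0\iff t\,\Osc(V)>1.
$$
\end{thm}

For continuous $V$, consider the system $\dot x=w$, $\dot y=V(x)$, with an unconstrained control $w$. The set it reaches from $(x,y)$ at time $t$ has closure $\T^d\times(y+t\K)$, so that $t_c$ is its minimal time of approximate controllability. Theorem \ref{thm:min} thus establishes the conjecture of \cite{DSS} for the operators \eqref{eq:u}, and shows that no regularity is needed for them.

\medskip

Theorems \ref{thm:time} and \ref{thm:rate} are proved by stopping $X$ each time it completes a loop around the circle. The law of the occupation measure of one loop was studied by Pitman \cite{Pit}, who proved its rotation invariance and gave series formulae for its Laplace functional. Lemma \ref{lem:FK} below is a version of these facts, written with the discriminant of Hill's equation \cite{MW}. Our main estimate, Proposition \ref{prop:key}, is a lower bound for that discriminant in terms of $\sigma$. It shows that three loops produce a continuous density, however degenerate $V$ may be.

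The proof of Theorem \ref{thm:min} is independent and adapts three known ideas. Absolute continuity is obtained along finitely many Cameron--Martin directions, as in \cite{BH,DLS}. Integration along a Brownian path gains one derivative, as in \cite{Dav}. An absolutely continuous component yields a small set, as in \cite[Chapter 5]{MT}. For smooth shears, the Malliavin calculus was used by Villringer \cite{Vil}. In all three proofs we use, as in \cite{DSS}, that a measure which is uniform in $y$ evolves by the heat equation.

\medskip

Section \ref{sect:loop} contains the analysis of one loop, and Section \ref{sect:loops} the proofs of Theorems \ref{thm:time} and \ref{thm:rate}. Theorem \ref{thm:min} is proved in Section \ref{sect:min}. Section \ref{sect:rem} compares our constants with earlier ones and lists what remains open. Throughout, $G_t(x,x')$ is the heat kernel of $\T^d$, which is continuous and positive for $t>0$.

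\numberwithin{equation}{section}

\section{One complete loop}\label{sect:loop}

In this section and the next one, $d=m=1$. Let $B_t:=x+\sqrt2\,W_t$ be the lift of $X_t$ to $\R$, and
$$
T:=\inf\{t\ge0\ :\ |B_t-x|=1\}.
$$
Note that $X_T=X_0$. We recall the classical formulae
\begin{equation}\label{eq:T}
\E\,e^{\gamma^2T}=\frac1{\cos\gamma}\quad\big(0\le\gamma<\tfrac\pi2\big),\qquad \E\,T=\frac12,\qquad \operatorname{Var}T=\frac16.
\end{equation}
For $p\in L^\infty(\T,\C)$, the solutions $f\in W^{2,\infty}_{loc}(\R)$ of $f''=pf$ form a two dimensional space. The shift $f\mapsto f(\cdot+1)$ acts on it with determinant one, and its trace is the discriminant $\D(p)$. By the Cayley--Hamilton theorem, every solution satisfies
\begin{equation}\label{eq:CH}
f(x+1)+f(x-1)=\D(p)f(x).
\end{equation}

\begin{lem}\label{lem:FK}
If $\operatorname{Re}p\ge-\gamma^2$ for some $0\le\gamma<\frac\pi2$, then $\D(p)\neq0$ and
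$$
\E_x\exp\Big(-\int_0^Tp(X_s)\,ds\Big)=\frac2{\D(p)}\qquad\forall\,x\in\T.
$$
\end{lem}

\begin{proof}
The first Dirichlet eigenvalue of $(x-1,x+1)$ is $\pi^2/4>\gamma^2$, so no non zero solution of $f''=pf$ vanishes at both $x\pm1$. Hence there is a solution with $f(x\pm1)=1$, and \eqref{eq:CH} gives $\D(p)f(x)=2$. By It\^o's formula, which is valid for $W^{2,\infty}_{loc}$ functions of one variable, $f(B_t)\exp(-\int_0^tp(X_s)\,ds)$ is a local martingale. Up to time $T$ it is dominated by a multiple of the integrable variable $e^{\gamma^2T}$. Optional stopping shows that the expectation in the statement equals $f(x)$.
\end{proof}

Set $\kappa(\gamma):=\tan(\gamma)/\gamma=1+\gamma^2/3+\cdots$. All Taylor coefficients of $\kappa$ are non negative. Below, expressions that are indeterminate at $\gamma=0$ are extended by continuity.

\begin{prop}\label{prop:key}
Let $q\in L^\infty(\T,\R)$ and $0\le\gamma<\frac\pi2$. There is a summable sequence of real numbers $(h_j)$ such that
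\begin{equation}\label{eq:prod}
\D(-\gamma^2+zq)=2\cos\gamma\,\prod_j(1+h_jz)\qquad\forall\,z\in\C,
\end{equation}
and
\begin{equation}\label{eq:sums}
\sum_jh_j=\frac{\kappa(\gamma)}2\,\bar q,\qquad\sum_jh_j^2\ge\frac{\bar q^2}6+\kappa(\gamma)\,\sigma(q)^2,
\end{equation}
with equality when $\gamma=0$. In particular, for every $x\in\T$,
\begin{equation}\label{eq:key}
\Big|\E_x\exp\Big(\gamma^2T-i\int_0^Tq(X_s)\,ds\Big)\Big|^{-2}\ \ge\ \cos^2\gamma\,\Big(1+\frac{\bar q^2}6+\kappa(\gamma)\,\sigma(q)^2\Big).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: growth.} Let $g(r):=\sin(\gamma r)/\gamma$, which is the upper right entry of the fundamental matrix of $f''=-\gamma^2f$ acting on $(f,f')$. The perturbation $zq$ only affects the lower left entry of the first order system. Iterating Duhamel's formula and taking the trace, we get
\begin{equation}\label{eq:dyson}
\D(-\gamma^2+zq)=2\cos\gamma+\sum_{n\ge1}z^n\int_{0<x_1<\dots<x_n<1}\ \prod_{l=1}^ng(x_{l+1}-x_l)\,q(x_l)\,dx,
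\end{equation}
where $x_{n+1}:=x_1+1$. The $n$ gaps $x_{l+1}-x_l$ add up to one, and $0\le g(r)\le r$ on $[0,1]$. The coefficient of $z^n$ is therefore at most $\|q\|_{L^1}^n/(n^nn!)\le\|q\|_{L^1}^n/(n!)^2$ in modulus. So \eqref{eq:dyson} is an entire function of order at most $\frac12$.

\smallskip\noindent{\bf Step 2: zeros.} If $\D(-\gamma^2+zq)=0$, the shift has eigenvalues $\pm i$, and some solution $f\ne0$ satisfies $f(\cdot+1)=if$. Since $f'\bar f$ is periodic, an integration by parts gives
$$
\int_0^1\big(|f'|^2-\gamma^2|f|^2\big)+z\int_0^1q|f|^2=0.
$$
Expanding $f$ on the basis $e^{2i\pi(n+1/4)x}$, $n\in\Z$, we see that $\int_0^1|f'|^2\ge\frac{\pi^2}4\int_0^1|f|^2$. The first integral is thus positive, and $z$ is real. Hadamard's factorization theorem now yields \eqref{eq:prod}, with $(h_j)$ real and summable.

\smallskip\noindent{\bf Step 3: the first two coefficients.} Write $\prod_j(1+h_jz)=1+d_1z+d_2z^2+\cdots$, so that $\sum h_j=d_1$ and $\sum h_j^2=d_1^2-2d_2$. From \eqref{eq:dyson},
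$$
d_1=\frac{\kappa(\gamma)}2\,\bar q,\qquad 2d_2=\frac1{2\cos\gamma}\iint_{\T^2}w(x-x')q(x)q(x')\,dx\,dx',
$$
where $w$ is the even periodic function given on $[0,1]$ by
$$
w(r)=g(r)g(1-r)=\frac{\cos(\gamma(2r-1))-\cos\gamma}{2\gamma^2}.
$$
Its Fourier coefficients are
$$
\hat w(0)=\frac{\cos\gamma\,(\kappa(\gamma)-1)}{2\gamma^2},\qquad\hat w(n)=-\frac{\cos\gamma\ \kappa(\gamma)}{2(\pi^2n^2-\gamma^2)}\quad(n\ne0).
$$
Consequently
$$
\sum_jh_j^2=\frac{1+\tan^2\gamma-\kappa(\gamma)}{4\gamma^2}\,\bar q^2+\kappa(\gamma)\sum_{n\ne0}\frac{|\hat q(n)|^2}{4(\pi^2n^2-\gamma^2)}.
$$
The coefficient of $\bar q^2$ equals $\kappa'(\gamma)/(4\gamma)$, which is at least $\frac16$, with equality at $\gamma=0$. This proves \eqref{eq:sums}. Finally, \eqref{eq:key} follows from Lemma \ref{lem:FK}, from \eqref{eq:prod} at $z=i$, and from $\prod_j(1+h_j^2)\ge1+\sum_jh_j^2$.
\end{proof}

\section{Repeated loops}\label{sect:loops}

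We now prove Theorems \ref{thm:time} and \ref{thm:rate}. Subtracting a constant from $V$ only translates $P_t$ in $y$, so we assume that $\bar V=0$. We set $a:=4\pi^2\sigma^2$.

Let $T_0:=0$ and $T_{n+1}:=\inf\{t>T_n:|B_t-B_{T_n}|=1\}$. Then $X_{T_n}=X_0$ for all $n$. By the strong Markov property, $(T_n,Z_{T_n})$ is a random walk with independent and identically distributed steps.

\begin{lem}\label{lem:dens}
For $n\ge3$, the pair $(T_n,Z_{T_n}\bmod1)$ has a continuous density
$$
F_n(s,y)=\sum_{k\in\Z}f_{n,k}(s)e^{2i\pi ky}
$$
on $\R\times\T$, which does not depend on $X_0$. For $0\le\gamma<\frac\pi2$,
\begin{equation}\label{eq:fnk}
|f_{n,k}(s)|\le\frac{e^{-\gamma^2s}}{\cos\gamma}\sqrt{\frac3{\pi(n-2)}}\ b_k^{-\frac{n-1}2},\qquad b_k:=\cos^2\gamma\,\big(1+\kappa(\gamma)ak^2\big).
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:FK} and \eqref{eq:key} with $q=\zeta+2\pi kV$, $\zeta\in\R$, for which $\bar q=\zeta$ and $\sigma(q)^2=ak^2$. We find that the following expectation does not depend on $x$, and that
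$$
\Big|\E_x\,e^{\gamma^2T_n-i\zeta T_n-2i\pi kZ_{T_n}}\Big|\le\Big(b_k+\frac{\cos^2\gamma}6\,\zeta^2\Big)^{-n/2}.
$$
The integral of the right hand side with respect to $d\zeta/(2\pi)$ is
$$
\frac{\sqrt6}{2\pi\cos\gamma}\,b_k^{-\frac{n-1}2}\int_{-\pi/2}^{\pi/2}\cos^{n-2}\theta\,d\theta\ \le\ \frac1{\cos\gamma}\sqrt{\frac3{\pi(n-2)}}\ b_k^{-\frac{n-1}2},
$$
since $\cos\theta\le e^{-\theta^2/2}$. For $n\ge3$ this is summable in $k$, and Fourier inversion gives both claims.
\end{proof}

The function $f_{n,0}$ is the density of $T_n$. We shall use
\begin{equation}\label{eq:minF}
\underline F_n(s):=\min_yF_n(s,y)\ \ge\ f_{n,0}(s)-\sum_{k\ne0}|f_{n,k}(s)|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:time}]
We keep only the trajectories for which $T_n\le t$. Translation invariance in $y$ gives $\int_\T P_s(x,y',\cdot)\,dy'=G_s(x,x')\,dx'dy''$, where $(x',y'')$ is the arrival point. By the strong Markov property at $T_n$,
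\begin{equation}\label{eq:markov}\begin{split}
P_t(x,y,\cdot)&\ge\int_0^t\!\!\int_\T F_n(s,y')\,P_{t-s}(x,y+y',\cdot)\,dy'ds\\
&\ge\int_0^t\underline F_n(s)\,\min G_{t-s}\,ds.
\end{split}\end{equation}
Choose $n:=\lfloor3+2\sigma^{-2}\rfloor$, so that $n\ge3$ and $(n-1)\sigma^2\ge2$. Let
$$
J:=\Big[\frac n2-2\sqrt{\frac n6},\ \frac n2+2\sqrt{\frac n6}\Big]\subset[0,n].
$$
By \eqref{eq:T} and Chebyshev's inequality, $\int_Jf_{n,0}\ge\frac34$. By Bernoulli's inequality,
$$
\sum_{k\ne0}(1+ak^2)^{-\frac{n-1}2}\le\sum_{k\neq0}\frac2{(n-1)ak^2}=\frac1{6(n-1)\sigma^2}\le\frac1{12}.
$$
Hence \eqref{eq:minF} and \eqref{eq:fnk} with $\gamma=0$ yield
$$
\int_J\underline F_n\ge\frac34-\frac4{12}\sqrt{\frac n{2\pi(n-2)}}\ge\frac34-\frac13\sqrt{\frac3{2\pi}}>0.51.
$$
For $t\ge t_*$ and $s\in J$ we have $t-s\ge1$, so $G_{t-s}\ge1-2\sum_{j\ge1}e^{-4\pi^2j^2}>0.99$. As $\underline F_n\ge0$, \eqref{eq:markov} gives \eqref{eq:half}.

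For the converse we use the last assertion of Lemma \ref{lem:doeblin}. The function $\cos(2\pi x)$ gives
\begin{equation}\label{eq:heat}
1-\alpha(t)\ge e^{-4\pi^2t}\ge1-4\pi^2t.
\end{equation}
For a uniformly distributed $X_0$,
$$
\E\,Z_t^2=\sum_{l\ne0}|\hat V(l)|^2\int_0^t\!\!\int_0^te^{-4\pi^2l^2|s-s'|}\,ds\,ds'\le2\sigma^2t,
$$
so the function $e^{2i\pi y}$ gives $1-\alpha(t)\ge\E\cos(2\pi Z_t)\ge1-4\pi^2\sigma^2t$. The two inequalities together prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
{\bf The upper bound.} Here $C$ denotes constants depending only on $\sigma$. Choose $\gamma\in(0,\frac\pi2)$ with
$$
\gamma^2=\frac a{1+4a/\pi^2}=\frac{4\pi^2\sigma^2}{1+16\sigma^2}.
$$
The partial fraction expansion of the tangent gives
$$
\kappa(\gamma)=\sum_{j\ge1\text{ odd}}\frac8{j^2\pi^2-4\gamma^2}<\frac1{1-4\gamma^2/\pi^2}=\frac a{\gamma^2}.
$$
Thus $\kappa(\gamma)a>\kappa(\gamma)^2\gamma^2=\tan^2\gamma$, which means that $b_1>1$. Summing \eqref{eq:fnk}, we obtain
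\begin{equation}\label{eq:err}
\sum_{n\ge3}\sum_{k\ne0}|f_{n,k}(s)|\le\frac{e^{-\gamma^2s}}{\cos\gamma}\sum_{k\ne0}\frac{b_k^{-1}}{1-b_1^{-1/2}}=Ce^{-\gamma^2s}.
\end{equation}

Let $r_s(x,x')\,dx':=\PP_x(X_s\in dx',\,T>s)$. The Dirichlet Green function of $-\partial_{zz}-\gamma^2$ on $(-1,1)$, with pole at $0$, is $\sin(\gamma(1-|z|))/(2\gamma\cos\gamma)$. Adding its values at the lifts of $x'-x$, we get
\begin{equation}\label{eq:green}
\int_0^\infty e^{\gamma^2s}r_s(x,x')\,ds\le\frac1{2\cos\gamma}.
\end{equation}
We argue as in \eqref{eq:markov}, now on each of the disjoint events $\{T_n\le t<T_{n+1}\}$, $n\ge3$. This shows that $P_t(x,y,\cdot)$ dominates the measure with density
$$
\sum_{n\ge3}\int_0^t\underline F_n(s)\,r_{t-s}(x,x')\,ds.
$$
By \eqref{eq:minF}, \eqref{eq:err} and \eqref{eq:green}, this density is at least
$$
\sum_{n\ge3}\int_0^tf_{n,0}(s)\,r_{t-s}(x,x')\,ds-Ce^{-\gamma^2t}.
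$$
The last sum is the density of $X_t$ on the event $\{T_3\le t\}$. Let $t\ge1$. By the Markov property at time $t-1$ and by \eqref{eq:T}, the density of $X_t$ on the complementary event is at most
$$
\PP_x(T_3>t-1)\,\max G_1\le Ce^{-\gamma^2t}.
$$
Since $G_t\ge1-3e^{-4\pi^2t}$, we conclude that $\alpha(t)\ge1-Ce^{-\gamma^2t}$ for $t\ge1$. Enlarging $C$ covers $t\le1$.

\smallskip\noindent{\bf The lower bound.} Here all implicit constants are universal. In view of \eqref{eq:heat}, and since $C_0$ may be taken large, it suffices to treat $\sigma\le\sigma_0$ for a small universal $\sigma_0$.

Apply Proposition \ref{prop:key} with $q=V$ and $\gamma=0$. Then $\sum h_j=0$, $\sum h_j^2=\sigma^2$, and hence $\sum|h_j|^3\le\sigma^3$. Therefore
$$
\E\,e^{-2i\pi Z_T}=\prod_j(1+2i\pi h_j)^{-1}=1-\frac a2+O(\sigma^3),
$$
and in particular $\E|e^{-2i\pi Z_T}-1|^2=O(\sigma^2)$. For complex $|\lambda|\le1$, \eqref{eq:T} gives
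$$
\E\,e^{-\lambda T}=1-\frac\lambda2+O(|\lambda|^2),\qquad\E|e^{-\lambda T}-1|^2=O(|\lambda|^2).
$$
By the Cauchy--Schwarz inequality, the holomorphic function $\phi(\lambda):=\E\,e^{-\lambda T-2i\pi Z_T}$ thus satisfies
$$
1-\phi(\lambda)=\frac{\lambda+a}2+O(\sigma^3)\qquad\text{for }|\lambda|\le2a.
$$
Rouch\'e's theorem provides $\lambda=-a+O(\sigma^3)$ with $\phi(\lambda)=1$. By Lemma \ref{lem:FK} this reads $\D(\lambda+2i\pi V)=2$, so that $f''=(\lambda+2i\pi V)f$ has a non zero periodic solution. The function $g(x,y):=f(x)e^{-2i\pi y}$ has zero mean, and $P_tg=e^{\lambda t}g$ by It\^o's formula. Lemma \ref{lem:doeblin} gives $1-\alpha(t)\ge e^{t\operatorname{Re}\lambda}$, which completes the proof.
\end{proof}

\section{The minimal time}\label{sect:min}

This section proves Theorem \ref{thm:min}, for arbitrary $d$ and $m$. Changing $V$ on a null set does not affect $P_t$, so we assume that $V$ takes its values in $\K$. Then $Z_t\in t\K$. For $t<t_c$, the image of $t\K$ in $\T^m$ is a proper closed subset, and hence $\alpha(t)=0$.

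From now on $t_c<\infty$, so that $\xi\cdot V$ is non constant for every $\xi\ne0$. We shall obtain a local lower bound in an arbitrarily short time, and use the remaining time to move it to any prescribed value of $y$.

\begin{lem}\label{lem:ac}
For every $\tau>0$, the law $\Lambda$ of $(X_0,X_\tau,Z_\tau\bmod\Z^m)$ under $\PP$ is not singular with respect to the Lebesgue measure.
\end{lem}

\begin{proof}
Fix disjoint compact intervals $I_1<\dots<I_m$ in $(0,\tau)$, and smooth non zero functions $0\le\chi_j\le1$ supported in $I_j$. Fix also a unit vector $\nu\in\R^d$ with $n\cdot\nu\ne0$ for all $n\in\Z^d\setminus\{0\}$. Define
$$
\Phi_j(\theta):=\int_{I_j}V\big(X_s+\theta\chi_j(s)\nu\big)\,ds,\qquad\theta\in[0,1].
$$

\noindent{\bf Step 1: regularity in $\theta$.} If $V$ is a trigonometric polynomial, then
$$
\Phi_j'(\theta)=\sum_{n\ne0}2i\pi(n\cdot\nu)\hat V(n)\int_{I_j}\chi_j(s)\,e^{2i\pi n\cdot(X_s+\theta\chi_j(s)\nu)}\,ds.
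$$
The terms are orthogonal in $L^2(\PP)$, because $X_0$ is uniform and independent of $W$. Hence
$$
\E|\Phi_j'(\theta)|^2\le\sum_{n\ne0}4\pi^2|n|^2|\hat V(n)|^2\iint_{I_j^2}e^{-4\pi^2|n|^2|s-s'|}\,ds\,ds'\le2\tau\|V\|_{L^2}^2.
$$
In addition, $\E|\Phi_j(\theta)|^2\le\tau^2\|V\|_{L^2}^2$ for any $V$. By density, $\Phi_j\in L^2(\PP;H^1(0,1))$ for our bounded $V$. Almost surely, $\Phi_j$ therefore agrees a.e.\ with an absolutely continuous function, whose derivative we denote by $\Phi_j'$.

\smallskip\noindent{\bf Step 2: non degeneracy.} We claim that the law of $\Phi_j'(\theta)$ under $\PP\otimes d\theta$ is not carried by a hyperplane $\xi^\perp$. If it were, then for every $n\ne0$ the smooth function
$$
\theta\mapsto\E\big[\xi\cdot\Phi_j(\theta)\,e^{-2i\pi n\cdot X_0}\big]=\xi\cdot\hat V(n)\int_{I_j}e^{2i\pi\theta\chi_j(s)\,n\cdot\nu}e^{-4\pi^2|n|^2s}\,ds
$$
would be constant. Differentiating at $\theta=0$ gives $\xi\cdot\hat V(n)=0$. So $\xi\cdot V$ would be constant, which is excluded.

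We may thus pick, for each $j$, a vector in the support of the law of $\Phi'_j$, in such a way that these $m$ vectors are linearly independent. Let
$$
\mathcal J(\theta):=\det\big(\Phi_1'(\theta_1),\dots,\Phi_m'(\theta_m)\big),\qquad\theta\in[0,1]^m.
$$
If the restrictions $X|_{I_j}$ were independent, $\mathcal J$ would be non zero with positive probability. Their actual joint law has a positive density with respect to the product of their laws, namely a product of heat kernels over the gaps between the $I_j$. Hence
\begin{equation}\label{eq:J}
(\PP\otimes d\theta)(\mathcal J\ne0)>0.
\end{equation}

\noindent{\bf Step 3: conclusion.} Let $X^\theta_s:=X_s+\sum_j\theta_j\chi_j(s)\nu$ and $\Phi(\theta):=\int_0^\tau V(X_s^\theta)\,ds$. Up to a term independent of $\theta$, $\Phi(\theta)$ equals $\sum_j\Phi_j(\theta_j)$. Almost surely, $\Phi$ thus agrees a.e.\ with a map that is a.e.\ differentiable, with Jacobian $\mathcal J$. The set where a map is differentiable is a countable union of sets on which it is Lipschitz, so the area formula applies there \cite[3.1.8, 3.2.3]{Fed}. It shows that the preimage of a null set under $\Phi$ meets $\{\mathcal J\neq0\}$ in a null set.

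Suppose that $\Lambda$ is carried by a Borel null set $N$, which we lift to $\T^{2d}\times\R^m$. The path $X^\theta$ has the same endpoints as $X$, and an equivalent law by the Cameron--Martin theorem. So for each $\theta$ we have $(X_0,X_\tau,\Phi(\theta))\in N$ almost surely. By Fubini's theorem, almost surely, $\Phi(\theta)$ lies for a.e.\ $\theta$ in the section of $N$ above $(X_0,X_\tau)$. That section is almost surely null, because $(X_0,X_\tau)$ has a density. Hence $\mathcal J=0$ a.e., contradicting \eqref{eq:J}.
\end{proof}

\begin{lem}\label{lem:small}
For every $\tau>0$ there exist $c>0$, a set $U\subset\T^d$ of positive measure, and a ball $\mathcal B=B(y_*,2r)\subset\T^m$ such that
$$
P_{2\tau}(x,y,dx'dy')\ge c\,\one_U(x')\,\one_{\mathcal B}(y'-y)\,dx'dy'\qquad\forall\,x\in U,\ \forall\,y\in\T^m.
$$
\end{lem}

\begin{proof}
Let $p(x,x',y)$ be the minimum of $1$ and of the density of the absolutely continuous part of $\Lambda$. By Lemma \ref{lem:ac}, $p$ is not a.e.\ zero. Time reversal preserves $\PP$ and $Z_\tau$ and exchanges $X_0$ and $X_\tau$, so we may choose $p$ Borel and symmetric in $(x,x')$. The inequality
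$$
P_\tau(x,0,dx'dy)\ge p(x,x',y)\,dx'dy
$$
holds for $x$ outside a Borel null set. We make it hold for all $x$ by setting $p=0$ whenever $x$ or $x'$ lies in that set.

Let $p_x:=p(x,\cdot,\cdot)$, an element of the unit ball of $\mathcal H:=L^2(\T^d\times\T^m)$. Consider the bilinear forms
$$
Q_y(f,g):=\iint f(x',y')\,g(x',y-y')\,dx'dy',
$$
which have norm at most one on $\mathcal H$. The Chapman--Kolmogorov equation and the symmetry of $p$ give
$$
P_{2\tau}(x,0,dx''dy)\ge Q_y(p_x,p_{x''})\,dx''dy.
$$
Since $\mathcal H$ is separable, the essential range of $x\mapsto p_x$ contains some $g\ne0$, and $0\le g\le1$. The function $y\mapsto Q_y(g,g)$ is continuous, and its integral is $\int(\int g\,dy')^2dx'>0$. It is therefore at least $2c>0$ on some ball $\mathcal B$. The set $U:=\{x:\|p_x-g\|_{\mathcal H}<c/2\}$ has positive measure, and $Q_y(p_x,p_{x''})\ge c$ for $x,x''\in U$ and $y\in\mathcal B$.
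\end{proof}

\begin{lem}\label{lem:steer}
Let $t,r>0$, $v\in\K$, and let $U\subset\T^d$ have positive measure. Then
$$
\inf_{x\in\T^d}\PP_x\big(X_t\in U,\ |Z_t-tv|<r\big)>0.
$$
\end{lem}

\begin{proof}
Let $M:=\|V\|_\infty$, and choose $0<\delta<t/2$ with $4M\delta<r/2$. Set $t_1:=t-2\delta$. By the Markov property at times $\delta$ and $t-\delta$, the probability in the statement is at least
$$
(\min G_\delta)^2\,|U|\ \PP\big(|Z_{t_1}-t_1v|<r/2\big).
$$
We show that the last factor is positive.

Let $0<\eps<1$. There are finitely many Lebesgue points $x_i$ of $V$, and convex weights $\lambda_i$, such that $|v-\sum_i\lambda_iV(x_i)|\le\eps$. Choose a smooth path $h:[0,t_1]\to\R^d$ with $h(0)=0$ which rests at a lift of $x_i$ during a time interval $J_i$ of length $(1-\eps)\lambda_it_1$, the $J_i$ being disjoint. For small $\eta>0$, the event
$$
A:=\Big\{X_0\in B(0,\eta),\ \sup_{s\le t_1}|\sqrt2\,W_s-h(s)|<\eta\Big\}
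$$
has positive probability. Given $A$ and $W$, and for $s\in J_i$, the point $X_s$ is uniformly distributed on a ball of radius $\eta$ contained in $B(x_i,2\eta)$. Therefore
$$
\E\big[\,|V(X_s)-V(x_i)|\ \big|\ A\,\big]\le\frac{2^d}{|B(x_i,2\eta)|}\int_{B(x_i,2\eta)}|V-V(x_i)|\le\eps
$$
if $\eta$ is small enough. It follows that $\E\big[\,|Z_{t_1}-t_1v|\ \big|\ A\,\big]\le2(1+M)\eps t_1$, which is less than $r/2$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $t>t_c$. Write $t=t'+3\tau$, where $t',\tau>0$ and $t'\K+\Z^m=\R^m$, and take $c,U,y_*,r$ from Lemma \ref{lem:small}. Then
$$
P_{t'+2\tau}(x,0,dx'dy')\ge c\,\one_U(x')\,\PP_x\big(X_{t'}\in U,\ y'-Z_{t'}\in\mathcal B\big)\,dx'dy'.
$$
Cover $t'\K$ by finitely many balls $B(z_i,r)$ with $z_i\in t'\K$. For any $y'$, the point $y'-y_*$ has a lift in one of them, and for that index $|Z_{t'}-z_i|<r$ implies $y'-Z_{t'}\in\mathcal B$. Applying Lemma \ref{lem:steer} to the finitely many $z_i$, we find $c'>0$ such that
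$$
P_{t'+2\tau}(x,y,dx'dy')\ge c'\,\one_U(x')\,dx'dy'\qquad\forall\,(x,y).
$$
The right hand side is uniform in $y'$, so it evolves by the heat equation during the remaining time $\tau$. Hence $\alpha(t)\ge c'|U|\min G_\tau>0$.

It remains to prove that $\alpha(t)=0$ when $m=1$ and $t=1/\Osc(V)$. Let $V_+:=\operatorname{ess\,sup}V$ and $w:=V_+-V\ge0$. The variable
$$
R:=\int_0^tw(X_s)\,ds=tV_+-Z_t
$$
takes its values in $[0,1]$. For $0<\eps<1$, the event $\{0<R<\eps\}$ is therefore the event that $Z_t\bmod1$ lies in a given arc of length $\eps$. Let $H:=-\Delta+w/\eps$, a non negative self-adjoint operator on $L^2(\T^d)$, and note that $w=\eps H1$. By the definition of $\alpha(t)$, the Feynman--Kac formula and the spectral theorem,
\begin{align*}
\alpha(t)\,\eps\Big(\int w\Big)^2&\le\E\big[w(X_0)w(X_t)\one_{\{0<R<\eps\}}\big]\le e\,\E\big[w(X_0)w(X_t)e^{-R/\eps}\big]\\
&=e\,\eps^2\langle H1,e^{-tH}H1\rangle\le e\,\eps^2\sup_{\lambda\ge0}\lambda^2e^{-t\lambda}.
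\end{align*}
Since $\int w>0$, letting $\eps\to0$ gives $\alpha(t)=0$.
\end{proof}

\section{Additional remarks}\label{sect:rem}

\subsection{On the earlier bounds}\label{sect:compare}

Let $d=m=1$. The estimates of \cite{DSS} involve
$$
\omega_2(V):=\max\Big\{\int V\varphi\ :\ |\varphi|\le1,\ |\varphi'|\le2\pi,\ \int\varphi=0\Big\}.
$$
An integration by parts gives $\omega_2\le2\pi\sigma$. One also has $\omega_2\le\Osc(V)/2$ and $\sigma\le\Osc(V)/(4\pi)$.

Under $(H)$, Theorem 2 of \cite{DSS} gives a lower bound $\alpha_H<\frac13$ at a time $t_H$ which, by its definition, satisfies
$$
t_H\ge\frac{100\,(1+2\pi\Osc(V))^2}{\omega_2^2}\ge\frac{25}{\pi^2\sigma^2}+1600\pi^2>t_*.
$$
That theorem, constants included, is thus contained in Theorem \ref{thm:time}.

Under $(P)$, with two intervals of length at least $\ell$ on which the values of $V$ differ by $\delta$, we have $\sigma^2\ge\ell^3\delta^2/24$. Hence $t_*\le4+48\,\ell^{-3}\delta^{-2}$, whereas the rate deduced from Theorem 1 of \cite{DSS} carries the factor $\exp(-\pi^2/(\ell^2\delta))$. That theorem does give an explicit bound at a time close to $1/\delta$. When this time is smaller than $t_*$, we only recover positivity there, by Theorem \ref{thm:min}.

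In $L^2$, Proposition 1 of \cite{DSS} gives the rate $\big(\omega_2/(2\pi(1+\Osc(V)))\big)^2$, which is at most $\sigma^2/(1+16\sigma^2)$. Theorem \ref{thm:rate} improves it by a factor of at least $4\pi^2$, in $\mathcal M$ and in every $L^p$, although with a prefactor depending on $\sigma$. Wei \cite{Wei} was the first to bound the $L^2$ rate by a quantity of $H^{-1}$ type. His rate, in the form stated in \cite{DSS}, is at most $\min(\sigma^2/288,\pi^2/16)$, and is also smaller than the one in \eqref{eq:rate}.

\subsection{On the dyadic example}

The test case proposed in \cite{DSS} is $V(x)=\sum_{k\ge1}a_k(-1)^{\beta_k(x)}$, where the $\beta_k(x)$ are the binary digits of $x$ and the $a_k>0$ decay so fast that both $(P)$ and $(H)$ fail. The terms have disjoint Fourier spectra, so that
$$
\sigma^2=\frac1{12}\sum_{k\ge1}4^{-k}a_k^2,\qquad\Osc(V)=2\sum_{k\ge1}a_k.
$$
Whatever the decay, $\alpha(t)>0$ exactly when $2t\sum_ka_k>1$, and $\alpha(t)\ge\frac12$ for $t\ge4+96/a_1^2$.

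\subsection{On what remains open}

The proof of Theorem \ref{thm:min} gives no explicit value for $\alpha(t)$, and it does not decide the case $t=t_c$ when $m\ge2$. It also relies on translation invariance in $y$. The conjecture of \cite{DSS} for general vector fields on manifolds, in particular for rough velocities depending on both $x$ and $y$, is not settled here.

\end{document}
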